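# A short proof that graphs of bounded treelength can be reconstructed with $O(n\log n)$ distance queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bastide and Groenland proved that a connected $n$-vertex graph of maximum degree $\Delta$ and treelength $k$ can be reconstructed with $O_{\Delta,k}(n\log^2 n)$ distance queries in expectation. Kaudan and Nayyeri improved this to a deterministic $O_{\Delta,k}(n\log n)$ bound. We prove the deterministic bound from the definitions, using two short lemmas. The algorithm computes no separators and no decomposition of the graph. The proof also removes $k$ from the leading term, and it extends to hyperbolic graphs and median graphs.

## 1. Introduction

Let $G=(V,E)$ be a connected graph with $n\ge 2$ vertices and maximum degree at most $\Delta$, where $\Delta\ge2$. An algorithm is given $V$ and may *query* the distance $d(x,y)$ in $G$ between any two vertices. It *reconstructs* $G$ if it outputs $E$.

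A *tree decomposition* of $G$ is a tree $T$ with a *bag* $B_t\subseteq V$ at each node $t$, such that the ends of every edge share a bag, and the nodes whose bags contain any given vertex form a nonempty subtree. The graph has *treelength* at most $k$ if it has a tree decomposition in which any two vertices sharing a bag are at distance at most $k$ in $G$. As in [1, 8], the algorithm is given the integer $k\ge1$, but not the decomposition.

### Previous results

For general graphs of bounded degree, Kannan, Mathieu and Zhou [7] used $\tilde O(n^{3/2})$ queries in expectation. Buraczewski and Gawrychowski [3] recently reduced this to $n^{4/3+o(1)}$.

Bastide and Groenland [2] showed that trees require $\Omega(\Delta n\log_\Delta n)$ queries for large $n$. They also gave deterministic $O(n\log n)$ algorithms for bounded-degree trees and for bounded-degree graphs without long induced cycles.

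For treelength at most $k$, the main theorem of Bastide and Groenland [1] gives a randomised algorithm with $O_{\Delta,k}(n\log^2n)$ expected queries. The best previous bound, and the simplest previous proof that we know, are due to Kaudan and Nayyeri [8]. Their algorithm is deterministic, and their analysis gives $O(\Delta^{3k+2}\,n\log n+\Delta^{12k+8}\,n)$ queries.

### What is new

Our main contribution is a short, self-contained proof of the following theorem, which implies the main theorems of both [1] and [8].

**Theorem 1.** *There is a deterministic algorithm that reconstructs every connected $n$-vertex graph of maximum degree at most $\Delta$ and treelength at most $k$ using at most*
$$(\Delta+1)\,n\log_2 n+\Delta^{4k+2}\,n$$
*distance queries.*

We follow the outline of [2, 8]: insert the vertices in order of distance from a root, locate each new vertex by binary search, and finish by local brute force. In those papers the binary search runs on separators, which must be certified while only part of the graph is known. For this, [8] uses the theorem of Dourisboure and Gavoille [6] that the parts of the layering tree have diameter at most $3k$. It then proves that a truncation of this tree can be computed from the known layers, and runs a centroid search on the truncation.

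We observe that **the binary search needs no tree structure**. In any graph of bounded degree, one neighbour of the new vertex can be found with $O(\log n)$ queries (Lemma 2). This removes the separators, the layering tree and the theorem of [6]. Treelength is used only in the analysis, where a single bag shows that the other previously inserted neighbours are nearby (Lemma 3).

Section 2 contains the whole proof. Section 3, which is not needed for Theorem 1, gives two further results. The leading term can be lowered to $2\Delta n\log_\Delta n$, which is optimal up to an absolute constant. The algorithm also works for classes of unbounded treelength, including hyperbolic graphs and median graphs.

### Sources of the ideas

Lemma 2 is a variant of searching an acyclic digraph with reachability questions, studied by Tao, Li and Li [10] and by Lu, Martens, Niewerth and Tao [9]. The conclusion of Lemma 3 is a form of Cannon's *almost convexity* [4]. Its proof uses the standard fact that some bag meets all three sides of a triangle, which also underlies the hyperbolicity of graphs of bounded treelength (see [5]). None of our upper bounds relies on a cited result.

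## 2. Proof of Theorem 1

Fix a root $r\in V$, and call $\ell(x)=d(r,x)$ the *level* of $x$. If $xy\in E$ and $\ell(y)=\ell(x)+1$, then $x$ is a *parent* of $y$ and $y$ is a *child* of $x$. A vertex may have several parents.

Write $x\preceq y$, and call $x$ an *ancestor* of $y$, if $y$ can be reached from $x$ by zero or more steps from parent to child. This is a partial order with least element $r$. The level changes by at most one along an edge, so
$$x\preceq y\iff d(x,y)=\ell(y)-\ell(x).\tag{1}$$

List the vertices by nondecreasing level, breaking ties arbitrarily. In the next two lemmas, $v$ is a vertex other than $r$, and $H$ is the subgraph induced by the vertices listed before $v$. Thus $H$ contains every vertex of level less than $\ell(v)$. In particular, it contains all ancestors of its own vertices, and all ancestors of $v$ except $v$ itself.

### Finding one neighbour

**Lemma 2.** *Given $H$ and the levels, a parent of $v$ can be found with at most $(\Delta+1)\log_2 n$ queries, whatever the treelength of $G$.*

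*Proof.* We can read the order $\preceq$ on $V(H)$ from $H$ and the levels. By (1), one query decides whether a given vertex is an ancestor of $v$.

We maintain a set $X\subseteq V(H)$ and a vertex $s\in X$ with $s\preceq v$, such that
$$\{u\in V(H): s\preceq u\preceq v\}\ \subseteq\ X\ \subseteq\ \{u: s\preceq u\}.\tag{2}$$
Initially $s=r$ and $X=V(H)$. For $x\in X$, put $X_x=\{u\in X:x\preceq u\}$. By transitivity, both of the following updates preserve the invariant:

* if $x\preceq v$, *move to $x$*: replace $(s,X)$ by $(x,X_x)$;
* if $x\not\preceq v$, *discard $x$*: replace $X$ by $X\setminus X_x$.

While $|X|\ge2$, perform the following round. Among the vertices $x\in X$ with $|X_x|>|X|/2$, choose one of largest level. Such a vertex exists because $X_s=X$. Query the distances from $v$ to $x$ and to the children of $x$ in $H$.

1. If $x$ is a parent of $v$, output it and stop.
2. If $x\not\preceq v$, discard $x$. This removes more than half of $X$.
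3. Otherwise $x$ has a child $y\ne v$ with $y\preceq v$. Then $y\in X$ by (2), and $|X_y|\le|X|/2$ by the choice of $x$. Move to $y$.

If we reach $X=\{s\}$, then by (2) no vertex lies strictly between $s$ and $v$ in the order. So $s$ is a parent of $v$, and we output it.

Each round starts with $|X|\ge2$ and either stops or at least halves $|X|$. Hence there are at most $\log_2n$ rounds, each with at most $\Delta+1$ queries. ∎

### The other neighbours are nearby

**Lemma 3.** *Suppose that $G$ has treelength at most $k$. If $p$ is a parent of $v$ and $q\in V(H)$ is a neighbour of $v$, then $d_H(p,q)\le4k+1$.*

*Proof.* Put $i=\ell(v)$, $h=\lfloor k/2\rfloor$ and $j=i-1-h$. Then $\ell(p)=i-1$ and $\ell(q)\in\{i-1,i\}$. Let $P$ and $Q$ be shortest paths in $G$ from $r$ to $p$ and to $q$. Both lie in $H$.

If $j<0$, these paths give $d_H(p,q)\le 2i\le k$. Otherwise, let $a$ and $b$ be the vertices of level $j$ on $P$ and $Q$, respectively. Consider the triangle with corners $r,a,b$ whose sides are the walks
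$$P[r,a],\qquad Q[r,b],\qquad W=P[a,p]\;v\;Q[q,b].$$

Take a tree decomposition witnessing treelength at most $k$. Choose three nodes whose bags contain $r$, $a$ and $b$, respectively. The three tree paths joining them in pairs have a common node $t$. The nodes whose bags meet a given walk form a subtree, because consecutive vertices of the walk share a bag. Therefore $B_t$ meets all three sides, say in $x\in P[r,a]$, $y\in Q[r,b]$ and $z\in W$.

These three vertices are pairwise at distance at most $k$, and $\ell(z)\ge j$. Hence
$$j-k\le\ell(x),\,\ell(y)\le j.$$
Every vertex of a shortest $x$–$y$ path in $G$ is within distance $h$ of $x$ or $y$, so its level is at most $j+h=i-1$. This path therefore lies in $H$. Going from $p$ to $x$ along $P$, across to $y$, and then to $q$ along $Q$, we obtain
$$d_H(p,q)\le (h+k)+k+(h+k+1)\le4k+1.\qquad\blacksquare$$

### The algorithm

Query $d(r,v)$ for all $v\neq r$, and list the vertices by level. Start with $H=(\{r\},\emptyset)$. For each $v\ne r$ in order:

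1. Find a parent $p$ of $v$ using Lemma 2.
2. Query $d(v,q)$ for every $q\in V(H)$ with $d_H(p,q)\le4k+1$.
3. Add $v$ to $H$, joined to those $q$ for which the answer is $1$.

By induction and Lemma 3, $H$ is always the subgraph of $G$ induced by the vertices inserted so far. So $H=G$ at the end.

Each vertex $v\ne r$ costs one query for its level, at most $(\Delta+1)\log_2n$ queries in step 1, and at most
$$1+\Delta+\dots+\Delta^{4k+1}\le\Delta^{4k+2}-1$$
queries in step 2. Summing over $v$ proves Theorem 1. ∎

## 3. Two further results

### The optimal leading term

As for trees in [2], we save a factor of order $\log\Delta$ by testing the heaviest child first. A bound of the same order for searching acyclic digraphs appears in [9].

**Theorem 4.** *The bound in Lemma 2 can be replaced by $2\Delta\log_\Delta n$. Consequently, the bound in Theorem 1 can be replaced by*
$$2\Delta\, n\log_\Delta n+\Delta^{4k+2}\,n.$$

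*Proof.* In each round, choose $x$ as before and first query only $d(x,v)$. This identifies the case, and it completes the round in cases 1 and 2. For such a round put $f=2$.

In case 3, test a child $y\in X$ of $x$ that maximises $|X_y|$ for the current set $X$. If $y\not\preceq v$, discard $y$ and repeat. If $y\preceq v$, move to $y$ and end the round. Some child of $x$ in $X$ is an ancestor of $v$ and is never removed, so the round ends after $t\le\Delta$ tests.

The $t-1$ discarded sets and the final set are pairwise disjoint. By the greedy choice, each discarded set is at least as large as the final set. As before, the final set is also at most half of the set with which the round began. So the round divides $|X|$ by at least $f=\max\{2,t\}$.

In every case $2\le f\le\Delta$, and the number of queries in the round is at most
$$f+1\le\tfrac32f\le2\Delta\log_\Delta f.$$
The last inequality says that $f/\ln f\le\frac43\,\Delta/\ln\Delta$. It holds because $u/\ln u$ is increasing for $u\ge3$ and $2/\ln2<4/\ln3$.

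The product of the values $f$ over all rounds is at most $n$, since $X$ stays nonempty and a round in case 1 starts with $|X|\ge2$. Summing over the rounds gives the bound. ∎

For each $\Delta\ge3$ and all sufficiently large $n$, every randomised algorithm needs at least $\frac1{200}\Delta n\log_\Delta n$ expected queries to reconstruct $n$-vertex trees of maximum degree $\Delta$ [2]. Trees have treelength $1$. So for $\Delta\ge3$, $k\ge1$ and $n\ge n_0(\Delta,k)$, the deterministic and randomised query complexities are both $\Theta(\Delta n\log_\Delta n)$, with absolute implied constants.

Bastide and Groenland [1] asked for polynomial dependence on $\Delta$ and $k$. Our bounds achieve this for the coefficient of $n\log n$. The coefficient of the linear term remains exponential in $k$.

### Beyond bounded treelength

Adapting Cannon's definition [4], call the rooted graph $(G,r)$ *$c$-almost convex* if any two vertices of the same level $i$ at distance at most $3$ are joined by a path of length at most $c$ whose vertices all have level at most $i$.

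**Theorem 5.** *Given $r$ and an integer $c\ge 1$ such that $(G,r)$ is $c$-almost convex, $G$ can be reconstructed deterministically with at most $2\Delta n\log_\Delta n+\Delta^{c+2}n$ queries.*

*Proof.* Only Lemma 3 needs replacing. Let $p$ be a parent of $v$, and let $q\in V(H)$ be a neighbour of $v$. Put $q'=q$ if $\ell(q)=\ell(p)$, and otherwise let $q'$ be a parent of $q$. Then $p$ and $q'$ both have level $\ell(v)-1$, and $d(p,q')\le3$. Hence $d_H(p,q')\le c$ and $d_H(p,q)\le c+1$. Run the algorithm with the search of Theorem 4 in step 1 and radius $c+1$ in step 2. ∎

Theorem 5 applies to the following two classes, with any root.

**Median graphs.** In a median graph, any three vertices $r,p,q$ have a vertex $w$ that lies on a shortest path between each two of them. Then $w\preceq p$ and $w\preceq q$, so a shortest $p$–$q$ path through $w$ never exceeds level $\max\{\ell(p),\ell(q)\}$. Thus we may take $c=3$. This class includes the square grids, which have unbounded treelength.

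**Hyperbolic graphs.** Put $(x|y)=\frac12(\ell(x)+\ell(y)-d(x,y))$. The graph is *$\delta$-hyperbolic* if, for every root and all vertices $x,y,z$,
$$(x|z)\ge\min\{(x|y),(y|z)\}-\delta.$$
The following standard argument shows that we may take $c=4m$, where $m=\max\{2,\lceil2\delta\rceil\}$.

Let $p$ and $q$ have level $i$, with $d(p,q)\le3$. If $i<m$, join them through $r$. Otherwise, take $a\preceq p$ and $b\preceq q$ of level $i-m$. Then
$$(a|p)=(q|b)=i-m\qquad\text{and}\qquad(p|q)\ge i-\tfrac32\ge i-m.$$
Applying hyperbolicity twice gives $(a|b)\ge i-m-2\delta$, that is, $d(a,b)\le4\delta\le2m$. So a shortest $a$–$b$ path never exceeds level $i$. Together with shortest paths from $p$ to $a$ and from $b$ to $q$, it joins $p$ to $q$ in at most $4m$ steps within the levels at most $i$.

Thus median graphs can be reconstructed deterministically with $O_\Delta(n\log n)$ queries, and $\delta$-hyperbolic graphs with $O_{\Delta,\delta}(n\log n)$ queries.
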